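\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\vtk{V^{\otimes k}}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\one{\mathbf 1}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\by{\mathbf y}
\def\bz{\mathbf z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Permutation-twisted modules via the cylinder]{Permutation-twisted modules for tensor product vertex operator superalgebras via rescaling of the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Barron's theorem that, for $V$ a vertex operator superalgebra and $k$ odd, the categories of weak, weak admissible and ordinary $(1\;2\;\cdots\;k)$-twisted $\vtk$-modules are isomorphic to the corresponding categories of $V$-modules. We write the operator $\Delta_k(x)$ in terms of $k^{-L[0]}$, where $L[0]$ is Zhu's grading operator, and we check the twisted module axioms by specializing one $2k$-point function. The same argument recovers the theorem of Barron and Vander Werf for $k$ even.
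\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vertex operator superalgebra and $k$ a positive integer. The cycle $g=(1\;2\;\cdots\;k)$ permutes the factors of $\vtk$, and the $g$-twisted $\vtk$-modules are the basic twisted sectors of permutation orbifold theory.

Barron, Dong and Mason \cite{BDM} showed that, when $V$ is a vertex operator algebra, these twisted modules correspond exactly to $V$-modules. Barron \cite{B} proved the same for superalgebras and odd $k$. For even $k$, Barron and Vander Werf \cite{BV} showed that parity-twisted $V$-modules must be used instead. In each case the correspondence is given by an explicit operator $\Delta_k(x)$. The proof in \cite{B}, like that in \cite{BDM}, has three parts. The properties of $\Delta_k(x)$ are extracted from Huang's general change of variables formula \cite{H} and its super analogue. Li's theory of local systems \cite{Li1} then extends the action from the individual factors to $\vtk$. Finally, a separate argument produces the inverse functor.

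Two other approaches have since appeared. Dong, Xu and Yu \cite{DXY1}, \cite{DXY2} compare Zhu algebras, which recovers the correspondence between irreducible admissible modules. Gui \cite{G} treats vertex operator algebras and admissible modules with finite-dimensional homogeneous subspaces. He describes every twisted vertex operator as a $k$-point function evaluated at the $k$-th roots of $x$, and verifies the Jacobi identity analytically, using sewing and propagation of conformal blocks.

Here we prove the full theorem of \cite{B}, stated as Theorem \ref{main} below, directly from the axioms. We use no general change of variables theorem, local systems, Zhu algebras or conformal blocks. There are two points. First,
\[
\Delta_k(z^k)=z^{L(0)}\,k^{-L[0]}\,z^{-kL(0)},
\]
which expresses the fact that $z\mapsto z^k$ is a dilation of the cylinder. The one property of $\Delta_k(x)$ that we need then follows from a single commutator. Second, once denominators are cleared, the twisted module axioms amount to making two substitutions in one formal power series in either order. Each step is a bijection, so the construction and the classification are obtained together.

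Several ingredients are borrowed. The operators $Y[u,t]$ and $L[0]$ are Zhu's \cite{Z}. Lemma \ref{criterion} is a form of the modified weak associativity of Doyon, Lepowsky and Milas \cite{DLM}. The use of $\Delta_k(x)$ to transport associativity is in \cite{BDM} and in Li's work on quasi-modules \cite{Li2}, and our $k$-systems are instances of Li's $\phi$-coordinated modules (see \cite{Li3}). Formula (\ref{define-W}) is a formal version of Gui's description. Our contribution is the short argument that joins these; all of them are proved here in the form in which we use them.

In Section \ref{prelim} we fix notation and restate the twisted Jacobi identity. Section \ref{Delta} treats $\Delta_k(x)$. In Section \ref{setting} we describe the fields coming from one tensor factor and match them with $V$-modules, and in Section \ref{construction} we extend them to $\vtk$. Section \ref{classification} contains the main theorem, and Section \ref{even} the case of even $k$.

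\section{Local fields, vertex operator superalgebras and twisted modules}\label{prelim}

Throughout, $\eta$ is a primitive $k$-th root of unity, $k^{1/2}$ is a fixed square root of $k$, and brackets of operators are supercommutators.

\subsection{Formal calculus and local fields}\label{formal}

Binomials are expanded in nonnegative powers of the second variable, and $\delta(x)=\sum_{n\in\Z}x^n$. For $s\in\mathbb Q$ put $\delta_s=\sum_{n\in s+\Z}(x_2+x_0)^nx_1^{-n-1}$. We use the standard identities (cf.\ \cite{LL})
\begin{gather}
x_0^{-1}\delta\Bigl(\frac{x_1-x_2}{x_0}\Bigr)-x_0^{-1}\delta\Bigl(\frac{x_2-x_1}{-x_0}\Bigr)=\delta_0,\label{delta1}\\
x_2^{-1}\Bigl(\frac{x_1-x_0}{x_2}\Bigr)^{-s}\delta\Bigl(\frac{x_1-x_0}{x_2}\Bigr)=\delta_s.\label{delta2}
\end{gather}

Let $M$ be a $\Z_2$-graded vector space. A \emph{field} on $M$ is an element of $\Hom(M,M((z)))$. Two fields $\phi,\psi$ are \emph{$k$-local} if $(z_1^k-z_2^k)^N[\phi(z_1),\psi(z_2)]=0$ for some $N\in\N$, and \emph{local} if they are $1$-local. Local fields are $k$-local. Write
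\[
M((z_1,\dots,z_n))=M[[z_1,\dots,z_n]][z_1^{-1},\dots,z_n^{-1}].
\]
This is a subspace of $M((z_1))\cdots((z_n))$, a vector space over the field $\C((z_1))\cdots((z_n))$. So the fractions $H/P$, with $H\in M((z_1,\dots,z_n))$ and $P$ a nonzero polynomial, embed in the latter space.

Let $\phi_1,\dots,\phi_n$ be pairwise $k$-local fields of homogeneous sign, let $w\in M$, and let $P=\prod_{i<j}(z_i^k-z_j^k)^N$ with $N$ large. In $H=P\phi_1(z_1)\cdots\phi_n(z_n)w$ the factors may be permuted at the cost of the usual sign. Moving $\phi_i(z_i)$ next to $w$ shows that the powers of $z_i$ are bounded below, so $H\in M((z_1,\dots,z_n))$. We put
\[
\langle\phi_1(z_1)\cdots\phi_n(z_n)\rangle\,w=H/P .
\]
The embedding above sends this fraction to $\phi_1(z_1)\cdots\phi_n(z_n)w$. It is therefore independent of $P$ and multilinear, and by construction it is supersymmetric in the factors $\phi_i(z_i)$. For local fields we may take $P=\prod_{i<j}(z_i-z_j)^N$.

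We shall replace variables by nonzero multiples of other variables, possibly times $e^t$. This is defined on $M((z_1,\dots,z_n))$, where each element has finitely many monomials of each total degree. To substitute in a fraction, we substitute in the numerator and denominator of any representative whose denominator stays nonzero. The result is read as a Laurent series in $t$ when $t$ occurs, and it does not depend on the representative.

\subsection{Vertex operator superalgebras}

Our conventions are those of \cite{B}. Thus a vertex operator superalgebra $(V,Y,\one,\omega)$ of central charge $c$ is graded by the eigenspaces $V_n$, $n\in\frac12\Z$, of $L(0)$, with $V_n=0$ for $n\ll0$. A vector $u\in V_n$ has weight $\wt u=n$ and sign $|u|=2n \bmod 2$. Besides $Y(L(-1)u,x)=\frac{d}{dx}Y(u,x)$ and $L(n)\one=0$ for $n\ge-1$, we use the following standard consequences of the axioms:
\begin{gather}
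[L(n),Y(u,x)]=\sum_{m\ge-1}\binom{n+1}{m+1}x^{n-m}Y(L(m)u,x),\label{comm}\\
\lambda^{L(0)}Y(u,x)=Y(\lambda^{L(0)}u,\lambda x)\lambda^{L(0)},\qquad L(n)\lambda^{L(0)}=\lambda^{L(0)}\lambda^nL(n).\label{scale}
\end{gather}

For $\bu=u_1\otimes\cdots\otimes u_k$ and $\bv=v_1\otimes\cdots\otimes v_k$ in $\vtk$, with factors of homogeneous sign,
\begin{equation}\label{tensor}
Y(\bu,x)\bv=\epsilon\,Y(u_1,x)v_1\otimes\cdots\otimes Y(u_k,x)v_k,\qquad \epsilon=(-1)^{\sum_{i>j}|u_i||v_j|}.
\end{equation}
The cycle $(1\;2\;\cdots\;k)$ sends $\bu$ to $(-1)^{|u_1|(|u_2|+\cdots+|u_k|)}u_2\otimes\cdots\otimes u_k\otimes u_1$. We write $u^j$ for the tensor with $u$ in place $j$ and $\one$ elsewhere. These vectors generate $\vtk$, whose conformal vector is $\sum_j\omega^j$.

\subsection{Twisted modules}

Let $g$ be any automorphism of $V$ with $g^k=1$. Consider a sign-preserving linear map
\[
Y_g:V\to\Hom(M,M((x^{1/k}))),\qquad Y_g(u,x)=\sum_{n\in\frac1k\Z}u^g_nx^{-n-1},
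\]
with $Y_g(\one,x)=1$. It makes $M$ a \emph{weak $g$-twisted $V$-module} if, for $u,v$ of homogeneous sign,
\begin{multline}\label{Jacobi}
x_0^{-1}\delta\Bigl(\frac{x_1-x_2}{x_0}\Bigr)Y_g(u,x_1)Y_g(v,x_2)\\
-(-1)^{|u||v|}x_0^{-1}\delta\Bigl(\frac{x_2-x_1}{-x_0}\Bigr)Y_g(v,x_2)Y_g(u,x_1)\\
=\frac{x_2^{-1}}{k}\sum_{j=0}^{k-1}\delta\Bigl(\eta^j\frac{(x_1-x_0)^{1/k}}{x_2^{1/k}}\Bigr)Y_g(Y(g^ju,x_0)v,x_2).
\end{multline}
The module is \emph{weak admissible} if it carries a $\frac1{2k}\N$-grading in which $u^g_n$ has degree $\wt u-n-1$. It is \emph{ordinary} if $L^g(0)=\omega^g_1$ is diagonalizable with finite-dimensional eigenspaces $M_\lambda$, and $M_{\lambda+n/2k}=0$ for each $\lambda$ and all integers $n\ll0$. Homomorphisms are linear maps that intertwine the vertex operators and preserve any such grading. We call $V$ \emph{$g$-rational} if all weak admissible $g$-twisted modules are completely reducible. The untwisted notions are the case $k=1$.

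\begin{lem}\label{criterion}
Let $Y_g$ be a map as above, and write $W(u,z)=Y_g(u,z^k)$, where $(z^k)^{1/k}=z$. Then (\ref{Jacobi}) holds if and only if, for all $u,v\in V$:
\begin{itemize}
\item[(a)] $W(gu,z)=W(u,\eta^{-1}z)$;
\item[(b)] $W(u,z)$ and $W(v,z)$ are $k$-local;
\item[(c)] $\langle W(u,z_1)W(v,z)\rangle\big|_{z_1=ze^t}=W\bigl(Y(u,z^k(e^{kt}-1))v,z\bigr)$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $gu=\eta^ru$. By (\ref{delta2}), the right side of (\ref{Jacobi}) is then $\delta_{r/k}Y_g(Y(u,x_0)v,x_2)$. Suppose that (\ref{Jacobi}) holds. For $v=\one$ its left side is $\delta_0Y_g(u,x_1)$, so $Y_g(u,x_1)$ involves only exponents in $-r/k+\Z$. This is (a). Applying $\Res_{x_0}x_0^N$ with $N$ large gives (b).

Now assume (a) and (b). For $w\in M$ and $N$ large,
\[
F(x_1,x_2)=(x_1-x_2)^NY_g(u,x_1)Y_g(v,x_2)w\in x_1^{-r/k}M((x_1,x_2^{1/k})).
\]
By (b) and (\ref{delta1}), $x_0^N$ times the left side of (\ref{Jacobi}), applied to $w$, equals $\delta_0F(x_1,x_2)=\delta_{r/k}F(x_2+x_0,x_2)$. Comparing coefficients of $x_1^{-1-r/k}$, we see that (\ref{Jacobi}) is equivalent to
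\[
x_0^{-N}F(x_2+x_0,x_2)=Y_g(Y(u,x_0)v,x_2)w .
\]
The invertible change of variables $x_2^{1/k}=z$, $x_0=z^k(e^{kt}-1)$ sends $(x_2+x_0)^{1/k}$ to $ze^t$, and turns this equation into (c).
\end{proof}

\section{The operator $\Delta_k(x)$ as a dilation}\label{Delta}

For $\zeta(s)=\sum_{n\ge-1}\zeta_ns^{n+1}$ write $L_\zeta=\sum_n\zeta_nL(n)$, a finite sum on each vector of $V$. Following \cite{Z}, put $\xi(s)=(1+s)\log(1+s)$ and
\[
D=L[0]=L_\xi=L(0)+\tfrac12L(1)-\tfrac16L(2)+\cdots,\qquad Y[u,t]=Y(e^{tL(0)}u,e^t-1).
\]
Since $D-L(0)$ lowers weights, $V_p$ is killed by the product of the operators $D-m$ over the finitely many weights $m\le p$. Hence $D$ is diagonalizable, and the eigenvalue of an eigenvector is the highest weight occurring in it. In particular $k^{-D}$ is a well-defined invertible even operator fixing $\one$.

\begin{lem}\label{dilation}
For $u\in V$ we have $k^{-D}Y[u,kt]=Y[k^{-D}u,t]\,k^{-D}$.
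\end{lem}

\begin{proof}
Formula (\ref{comm}) says that $[D,Y(u,x)]=Y(L_{\xi(x+s)}u,x)$. Put $x=e^t-1$. Then
\[
e^{-t}\xi(x+e^ts)=t(1+s)+\xi(s),
\]
so (\ref{scale}) gives $L_{\xi(x+s)}e^{tL(0)}=e^{tL(0)}\bigl(t(L(-1)+L(0))+D\bigr)$. By the chain rule, $\frac{d}{dt}Y[u,t]=Y[(L(-1)+L(0))u,t]$. Therefore
\[
[D,Y[u,t]]=Y[Du,t]+t\tfrac{d}{dt}Y[u,t].
\]
If $Du=pu$ and $Dv=qv$, it follows that $D$ acts by $p+q+m$ on the coefficient of $t^m$ in $Y[u,t]v$. Hence $k^{-D}Y[u,kt]v=k^{-p-q}Y[u,t]v$.
\end{proof}

Define
\begin{equation}\label{Psi}
\Psi(z)=z^{L(0)}\,k^{-D}\,z^{-kL(0)} .
\end{equation}

\begin{prop}\label{conj}
For $u\in V$,
\[
\Psi(z)\,Y(u,z^k(e^{kt}-1))=Y(\Psi(ze^t)u,z(e^t-1))\,\Psi(z).
\]
\end{prop}

\begin{proof}
Move the three factors of $\Psi(z)$ to the right, using (\ref{scale}), Lemma \ref{dilation} and (\ref{scale}) in turn:
\begin{align*}
\Psi(z)\,Y(u,z^k(e^{kt}-1))
&=z^{L(0)}k^{-D}\,Y[(ze^t)^{-kL(0)}u,kt]\,z^{-kL(0)}\\
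&=z^{L(0)}\,Y[k^{-D}(ze^t)^{-kL(0)}u,t]\,k^{-D}z^{-kL(0)}\\
&=Y(\Psi(ze^t)u,z(e^t-1))\,\Psi(z).\qedhere
\end{align*}
\end{proof}

The next lemma serves only to show that our functors are the same as those of \cite{BDM} and \cite{B}. There one sets
\[
\Delta_k(x)=\exp\Bigl(\sum_{j\ge1}a_jx^{-j/k}L(j)\Bigr)k^{-L(0)}x^{(1/k-1)L(0)},
\]
where the $a_j\in\C$ are such that $\alpha=-\sum_{j\ge1}a_js^{j+1}\partial_s$ satisfies $e^\alpha s=((1+s)^k-1)/k$.

\begin{lem}\label{same}
We have $\Delta_k(z^k)=\Psi(z)$.
\end{lem}

\begin{proof}
By (\ref{scale}), $\Delta_k(z^k)=z^{L(0)}Rz^{-kL(0)}$ with $R=\exp(\sum_ja_jL(j))k^{-L(0)}$. We must show that $R=k^{-D}$.

The map $\theta(\zeta\partial_s)=-L_\zeta$ is a representation of the Lie algebra $s\C[[s]]\partial_s$ on $V$, and $R=e^{\theta(\alpha)}k^{\theta(s\partial_s)}$. Put $S=e^\alpha k^{s\partial_s}$. Then $R\,\theta(\beta)R^{-1}=\theta(S\beta S^{-1})$ for every $\beta$, since both conjugations are given by $e^{\operatorname{ad}\alpha}k^{\operatorname{ad}s\partial_s}$. Now $S$ is the substitution $s\mapsto(1+s)^k-1$, that is, $\tau\mapsto k\tau$ for $\tau=\log(1+s)$. So $S$ commutes with $\tau\partial_\tau=\xi\partial_s$, and hence $R$ commutes with $D$. If $Du=pu$, then $Ru-k^{-p}u$ lies in the $p$-eigenspace of $D$ and involves only weights less than $p$. It is therefore zero.
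\end{proof}

\section{The fields attached to one tensor factor}\label{setting}

From now on $g=(1\;2\;\cdots\;k)$. A \emph{$k$-system} on $M$ is a sign-preserving linear map $u\mapsto A(u,z)$ from $V$ to pairwise \emph{local} fields on $M$, such that $A(\one,z)=1$ and
\begin{equation}\label{system}
\langle A(u,z_1)A(v,z)\rangle\big|_{z_1=ze^t}=A\bigl(Y(u,z^k(e^{kt}-1))v,z\bigr).
\end{equation}
By Lemma \ref{criterion}, a $1$-system is the same thing as a weak $V$-module structure.

\begin{lem}\label{restrict}
Let $(M,Y_g)$ be a weak $g$-twisted $\vtk$-module. Then $A(u,z)=Y_g(u^1,z^k)$ is a $k$-system, and it determines $Y_g$.
\end{lem}

\begin{proof}
Equation (\ref{system}) is Lemma \ref{criterion}(c) for $u^1$ and $v^1$. For locality, apply $\Res_{x_0}$ to (\ref{Jacobi}) for these vectors, with $x_i=z_i^k$ for $i=1,2$. The terms with $j\neq0$ contain no negative powers of $x_0$, so
\[
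[A(u,z_1),A(v,z_2)]=\frac1k\Res_{x_0}x_2^{-1}\bigl(e^{-x_0\partial_{x_1}}\delta(z_1/z_2)\bigr)A(Y(u,x_0)v,z_2).
\]
This involves finitely many of the series $\partial_{x_1}^n\delta(z_1/z_2)$. As $\partial_{x_1}=k^{-1}z_1^{1-k}\partial_{z_1}$, the $n$-th one is killed by $(z_1-z_2)^{n+1}$.

By Lemma \ref{criterion}(a), $Y_g(u^{j+1},z^k)=A(u,\eta^jz)$. By (c), the vectors on which two twisted module structures agree form a vertex subalgebra. Since the $u^j$ generate $\vtk$, the system $A$ determines $Y_g$.
\end{proof}

\begin{prop}\label{transport}
For $k$ odd, the formula $A(u,z)=Y_M(\Psi(z)u,z)$ is a bijection between weak $V$-module structures $Y_M$ on $M$ and $k$-systems $A$ on $M$.
\end{prop}

\begin{proof}
For $u\in V_p$, the exponents of $z$ in $\Psi(z)^{\pm1}u$ lie in $(k-1)p+\Z=\Z$. Thus $\Psi(z)$ is an even automorphism of the $\C[z^{\pm1}]$-module $V[z^{\pm1}]$, and it fixes $\one$. The formula is therefore a bijection on the set of sign-preserving linear maps from $V$ to pairwise local fields that send $\one$ to $1$.

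For such a map $Y_M$, let
\[
E(u,v)=\langle Y_M(u,z_1)Y_M(v,z)\rangle\big|_{z_1=ze^t}-Y_M\bigl(Y(u,z(e^t-1))v,z\bigr),
\]
extended bilinearly over $\C[z^{\pm1},e^{\pm t}]$. Then $Y_M$ is a weak module structure exactly when $E=0$. By Proposition \ref{conj}, the difference of the two sides of (\ref{system}) is $E(\Psi(ze^t)u,\Psi(z)v)$. Since $\Psi$ is invertible, this vanishes for all $u,v$ exactly when $E=0$.
\end{proof}

\section{Constructing a weak $(1\;2\;\cdots\;k)$-twisted $\vtk$-module from a $k$-system}\label{construction}

In this section $k$ may have either parity. Write $\bz=(z_1,\dots,z_k)$, $\by=(y_1,\dots,y_k)$ and $\hat z=(z,\eta z,\dots,\eta^{k-1}z)$.

\begin{thm}\label{extend}
Let $A$ be a $k$-system on $M$, and put
\begin{equation}\label{define-W}
W(u_1\otimes\cdots\otimes u_k,z)=\langle A(u_1,z_1)\cdots A(u_k,z_k)\rangle\big|_{\bz=\hat z}.
\end{equation}
Then $Y_g(\,\cdot\,,x)=W(\,\cdot\,,x^{1/k})$ is a weak $g$-twisted $\vtk$-module structure on $M$, and $W(u^1,z)=A(u,z)$.
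\end{thm}

\begin{proof}
Fix $\bu$ and $\bv$ as in (\ref{tensor}), and $w\in M$. Choose $N$ so that $(z_1-z_2)^N$ kills the bracket of any two of the fields $A(u_i,z)$, $A(v_j,z)$. Put
\[
\Pi(\bz)=\prod_{i<j}(z_i-z_j)^N,\qquad F_\bu(\bz)=\Pi(\bz)A(u_1,z_1)\cdots A(u_k,z_k).
\]
Then $W(\bu,z)=F_\bu(\hat z)/\Pi(\hat z)$. This is a field of sign $|\bu|$, because $\Pi(\hat z)$ is a nonzero monomial. Since $A(\one,z)=1$, we have $W(u^1,z)=A(u,z)$, and in particular $W$ sends the vacuum to $1$. We check the three conditions of Lemma \ref{criterion}.

(a) In $W(g\bu,z)$ the vectors $u_2,\dots,u_k,u_1$ are placed at $z,\dots,\eta^{k-2}z,\eta^{-1}z$. Moving the last factor to the front cancels the sign in $g\bu$ and gives $W(\bu,\eta^{-1}z)$.

(b) Put $Q=\prod_{i,j}(z_i-y_j)^N$ and $P=\Pi(\bz)\Pi(\by)Q$. By Section \ref{formal},
\begin{equation}\label{H}
H(\bz,\by):=Q\,F_\bu(\bz)F_\bv(\by)w=(-1)^{|\bu||\bv|}Q\,F_\bv(\by)F_\bu(\bz)w
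\end{equation}
lies in $M((\bz,\by))$. The products $F_\bu(\bz)F_\bv(\by)w$ and $F_\bv(\by)F_\bu(\bz)w$ have only finitely many monomials of given total degrees in $\bz$ and in $\by$. So we may put $\bz=\hat z$ and $\by=\hat y$ factor by factor. As $Q(\hat z,\hat y)=(z^k-y^k)^{kN}$, equation (\ref{H}) shows that $W(\bu,z)$ and $W(\bv,z)$ are $k$-local, and that
\begin{equation}\label{two-point}
\langle W(\bu,z)W(\bv,y)\rangle w=H(\hat z,\hat y)/P(\hat z,\hat y).
\end{equation}

(c) Let $G_i=(z_i-y_i)^NA(u_i,z_i)A(v_i,y_i)\in\Hom(M,M((z_i,y_i)))$. Reordering the fields in $H$ produces the sign $\epsilon$ of (\ref{tensor}):
\[
H(\bz,\by)=\epsilon\,\frac{P}{\prod_i(z_i-y_i)^N}\,G_1\cdots G_k\,w .
\]
The quotient here is a polynomial, and $G_1\cdots G_kw$ has only finitely many monomials of given total degree in each pair $(z_i,y_i)$. So we may put $z_i=y_ie^t$ factor by factor. By (\ref{system}), $G_i$ becomes $(y_ie^t-y_i)^NA(b_i,y_i)$, where
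\[
b_i=Y(u_i,y_i^k(e^{kt}-1))v_i\in V[y_i^{\pm1}]((t)).
\]
Hence $H(e^t\by,\by)=\epsilon P(e^t\by,\by)A(b_1,y_1)\cdots A(b_k,y_k)w$ in $M((y_1))\cdots((y_k))((t))$.

Now $P(e^t\by,\by)$ is $t^{kN}$ times a unit of $\C[y_i^{\pm1},(y_i-y_j)^{-1}:i\ne j][[t]]$. Dividing by it, we obtain
\[
H(e^t\by,\by)/P(e^t\by,\by)=\epsilon\,\langle A(b_1,y_1)\cdots A(b_k,y_k)\rangle w .
\]
On both sides, the coefficient of each power of $t$ is a fraction whose denominator is a product of factors $y_i$ and $y_i-y_j$. We may therefore put $\by=\hat y$. By (\ref{two-point}), the left side becomes $\langle W(\bu,z)W(\bv,y)\rangle w|_{z=ye^t}$. Every $y_i^k$ becomes $y^k$, so by (\ref{tensor}) and (\ref{define-W}) the right side becomes $W(Y(\bu,y^k(e^{kt}-1))\bv,y)w$. This is (c).
\end{proof}

\section{The classification of $(1\;2\;\cdots\;k)$-twisted $\vtk$-modules for $k$ odd}\label{classification}

We can now prove the main theorem of \cite{B}.

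\begin{thm}\label{main}
Let $V$ be a vertex operator superalgebra, $k$ an odd positive integer, and $g=(1\;2\;\cdots\;k)$. Each weak $V$-module $(M,Y_M)$ carries a unique weak $g$-twisted $\vtk$-module structure $T_g^k(M)=(M,Y_g)$ with
\[
Y_g(u^1,x)=Y_M(\Delta_k(x)u,x^{1/k}).
\]
Each weak $g$-twisted $\vtk$-module $(M,Y_g)$ carries a weak $V$-module structure $U_g^k(M)=(M,Y_M)$ given by
\[
Y_M(u,x)=Y_g((\Delta_k(x^k)^{-1}u)^1,x^k).
\]
Taken to be the identity on morphisms, $T_g^k$ and $U_g^k$ are mutually inverse isomorphisms of categories. Moreover:

(1) $M$ and $T_g^k(M)$ have the same submodules, so one is irreducible if and only if the other is.

(2) With $T_g^k(M)(n/k)=M(n)$, the functors give isomorphisms between the categories of weak admissible modules. In particular, $V$ is rational if and only if $\vtk$ is $g$-rational.

(3) The functors give isomorphisms between the categories of ordinary modules.
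\end{thm}

\begin{proof}
By Proposition \ref{transport}, weak $V$-module structures on $M$ correspond bijectively to $k$-systems. By Lemma \ref{restrict} and Theorem \ref{extend}, so do weak $g$-twisted $\vtk$-module structures. By Lemma \ref{same}, the resulting bijection is given by the stated formulas.

The modes of $Y_M$ are linear combinations of modes of $Y_g$. Conversely, by (\ref{define-W}), any linear map that intertwines the operators $Y_M$ intertwines the operators $Y_g$, and any subspace stable under $Y_M$ is stable under $Y_g$. This gives the isomorphism of categories and (1).

For the rest, write $W(\bu,z)=Y_g(\bu,z^k)$. By (\ref{Psi}),
\begin{equation}\label{cylinder}
W(z^{kL(0)}u^1,z)=Y_M(z^{L(0)}k^{-D}u,z).
\end{equation}

Given a $\frac12\N$-grading on $M$, call a series of operators \emph{homogeneous} if its coefficient of $z^m$ has degree $m$ for every $m$. The grading is admissible for $Y_M$ exactly when all the series $Y_M(z^{L(0)}u,z)$ are homogeneous. The grading divided by $k$ is admissible for $Y_g$ exactly when all the series $W(z^{kL(0)}\bu,z)$ are homogeneous. By (\ref{cylinder}), the first condition is equivalent to the second for the vectors $\bu=u^1$. That case implies the general one, because $W(\bu,z)=F_\bu(\hat z)/\Pi(\hat z)$ and $\Pi$ is a homogeneous polynomial. With (1), this proves (2).

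Finally, $L(2)\omega=\frac c2\one$ and $L(n)\omega=0$ for all other $n>0$. So $\tilde\omega=\omega-\frac c{24}\one$ satisfies $D\tilde\omega=2\tilde\omega$. For $u=\tilde\omega$, the constant term of (\ref{cylinder}) is therefore $k^{-2}(L(0)-\frac c{24})$. By Lemma \ref{criterion}(a), each $\tilde\omega^j$ gives this same constant term. Summing over $j$, we get
\begin{equation}\label{L0}
L^g(0)-\frac{kc}{24}=\frac1k\Bigl(L(0)-\frac c{24}\Bigr).
\end{equation}
Thus $L(0)$ and $L^g(0)$ have the same eigenspaces, with differences of eigenvalues divided by $k$. This proves (3).
\end{proof}

Since $\vtk$ has central charge $kc$, equation (\ref{L0}) also gives the graded dimensions.

\begin{cor}
For $k$ odd and $M$ an ordinary $V$-module,
\[
\operatorname{tr}_{T_g^k(M)}q^{L^g(0)-kc/24}=\operatorname{tr}_M(q^{1/k})^{L(0)-c/24}.
\]
\end{cor}

\section{Cycles of even length}\label{even}

The parity of $k$ entered only in the first sentence of the proof of Proposition \ref{transport}. Changing that sentence gives the following result, conjectured by Barron and Vander Werf (see \cite{B}) and proved by them in \cite{BV}. Let $\sigma$ be the parity automorphism $u\mapsto(-1)^{|u|}u$ of $V$.

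\begin{thm}
For $k$ even, the formula $Y_g(u^1,x)=Y_\sigma(\Delta_k(x)u,x^{1/k})$ gives an isomorphism from the category of weak $\sigma$-twisted $V$-modules $(M,Y_\sigma)$ to the category of weak $g$-twisted $\vtk$-modules.
\end{thm}

\begin{proof}
Apply Lemma \ref{criterion} to $\sigma$, with period $2$ and the variables $z^{1/2}$ and $t/2$. It shows that a weak $\sigma$-twisted module structure satisfies exactly the axioms of a $1$-system, except that $Y_\sigma(u,z)$ lies in $z^{|u|/2}\Hom(M,M((z)))$. For $k$ even and $u\in V_p$, the exponents of $z$ in $\Psi(z)^{\pm1}u$ lie in $(k-1)p+\Z=|u|/2+\Z$. Hence $Y_\sigma$ has this form if and only if every $A(u,z)=Y_\sigma(\Psi(z)u,z)$ is a field.

The proof of Proposition \ref{transport}, with scalars $\C[z^{\pm1/2},e^{\pm t/2}]$, now matches weak $\sigma$-twisted structures with $k$-systems. Lemma \ref{restrict} and Theorem \ref{extend} hold for all $k$, and morphisms correspond as in the proof of Theorem \ref{main}.
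\end{proof}

\end{document}
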